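\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\se}{\subseteq}

\begin{document}

\title[Restricted value sets beyond the characteristic]{The Erd\H os--Heilbronn problem for value sets beyond the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\ldots,A_n$ be finite subsets of a field of prime characteristic $p$, and let $f=x_1^k+\cdots+x_n^k+g$ with $\deg g<k$. Pan and Sun bounded from below the number of values of $f$ at the points of $A_1\times\cdots\times A_n$ with distinct coordinates. Their bound never exceeds $p$. We remove this ceiling, for all $k$, all $n$ and all sizes of the sets. For sets of a common size, the new bound is the exact minimum over algebraically closed fields outside an explicit family of parameters, and it is always within $(p-1)/k$ of that minimum. The bound also holds for restricted sums in abelian $p$-groups. This determines the least number of sums of $n$ distinct elements of an $m$-subset of $\Z/p^e\Z$, for all $p,e,m,n$.
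\end{abstract}

\subjclass[2020]{Primary 11B75; Secondary 05E05, 11B13, 11T06}
\maketitle

\section{Introduction}

The Erd\H os--Heilbronn conjecture asserts that a set of $m$ residues modulo a prime $p$ has at least $\min\{p,2m-3\}$ sums of two distinct elements. Dias da Silva and Hamidoune \cite{DH} proved it, together with the bound $\min\{p,n(m-n)+1\}$ for $n$ distinct summands. Alon, Nathanson and Ruzsa \cite{ANR} allowed the summands to come from different sets, and Sun \cite{S} began the study of the same problem for polynomials in place of sums.

Throughout, $F$ is a field of prime characteristic $p$, and $A_1,\ldots,A_n$ are finite subsets of $F$ with $m_i=|A_i|\gs i$. For a positive integer $k$ and a polynomial
$$f=x_1^k+\cdots+x_n^k+g(x_1,\ldots,x_n)\in F[x_1,\ldots,x_n],\qquad \deg g<k,$$
we put
$$V=\{f(x_1,\ldots,x_n):\ x_i\in A_i\text{ for all }i,\text{ and }x_i\ne x_j\text{ if }i\ne j\}.$$

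\begin{theorem}[Pan and Sun \cite{PS}]
If $k\ls n$, then $|V|\gs\min\{p,\,q_1+\cdots+q_n+1\}$, where $q_i$ is the least of the numbers $\lfloor(m_j-j)/k\rfloor$ with $i\ls j\ls n$ and $j\equiv i\pmod k$.
\end{theorem}

However large the sets are, this bound is at most $p$. The same ceiling occurs in the work of Sun and Zhao \cite{SZ} on arbitrary leading coefficients, and in that of Du and Pan \cite{DP} on abelian groups. Eliahou and Kervaire \cite{EK1} went beyond it for $k=1$ and $n=2$. We do so for all $k$ and $n$.

Some notation is needed. We renumber the variables so that $m_1\ls\cdots\ls m_n$, which preserves the condition $m_i\gs i$, and we encode the sizes by the partition $\mu$ with parts
$$\mu_{n+1-i}=\min_{i\ls j\ls n}(m_j-j)\qquad(i=1,\ldots,n).$$
Partitions are identified with their Young diagrams. The box in row $u$ and column $v$ has \emph{content} $v-u$. Given a modulus $d\gs1$, let $c_s(\lambda)$ be the number of boxes of $\lambda$ with content congruent to $s$ modulo $d$. Put
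$$N_d(\lambda)=\min_s c_s(\lambda),$$
and let $R_d(\lambda)$ be the largest partition $\nu$ such that
\begin{equation}\label{Rd}
c_s(\nu)\ls c_s(\lambda)-N_d(\lambda)\quad\text{for all }s.
\end{equation}
To see that it exists, let $s_0\in[0,d-1]$ attain the minimum. The contents of any such $\nu$ lie strictly between $s_0-d$ and $s_0$. So \eqref{Rd} only bounds the length of each diagonal of $\nu$, and it is preserved under unions. Note that $R_d(\lambda)=\lambda$ if $N_d(\lambda)=0$.

Choose $J\gs0$ with $kp^J\gs m_n$. Starting from $\mu^{(J)}=\mu$, define
$$t_j=N_{kp^j}(\mu^{(j)}),\qquad \mu^{(j-1)}=R_{kp^j}(\mu^{(j)})\qquad(j=J,\ldots,1,0).$$
Then $t_J=0$, and the number
\begin{equation}\label{H}
H=H(\mu)=\min_{0\ls j\ls J}B_j,\qquad\text{where }B_j=p^j+\sum_{i\gs j}t_ip^i,
\end{equation}
does not depend on $J$. If $t_j\gs p$ for some $j$, let $l$ be the largest such $j$. We speak of the \emph{critical case} when $k=1$, $l\gs1$, $t_l=p$ and $\mu^{(l)}$ contains a $p\times p$ square. In particular, this case does not occur if $k\gs2$ or $n<p$.

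\begin{theorem}\label{T2}
We have $|V|\gs H$, except in the critical case, where $|V|\gs H-p+1$.
\end{theorem}

\begin{remark}
If $\mu$ has fewer than $kp$ distinct contents, the bound is $\min\{p,N_k(\mu)+1\}$. Otherwise it is greater than $p$. Since $N_k(\mu)\gs q_1+\cdots+q_n$ for every admissible numbering of the sets (see Remark \ref{cmp}), Theorem \ref{T2} contains Theorem 1.1.
\end{remark}

For sets of equal size there is a closed formula. Let $\{x\}_d$ be the remainder of $x$ on division by $d$.

\begin{theorem}\label{T3}
Let $m_1=\cdots=m_n=m$, and put $a=\min\{n,m-n\}$ and $b=\max\{n,m-n\}$. Then
\begin{equation}\label{closed}
H=\min_{j\gs0}p^j(N_{kp^j}+1),\quad\text{where}\quad
N_d=\frac{ab-\{a\}_d\{b\}_d}{d}+\max\{0,\{a\}_d+\{b\}_d-d\}.
\end{equation}
We have $|V|\gs H$ unless $k=1$ and one of the following holds:
\begin{itemize}
\item[(E1)] $(a,b)=(p,p^j)$ with $j\gs1$;
\item[(E2)] $p=2$, $a=2$, and $b+1$ is not a power of $2$;
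\item[(E3)] $p=2$ and $(a,b)=(3,2^j-2)$ with $j\gs3$.
\end{itemize}
In these cases $|V|\gs H-p+1$.
\end{theorem}

\begin{remark}
For equal sizes, the bound proved in \cite{PS} is $\min\{p,N_k+1\}$. (This is the value reached in the proof of \cite[Theorem 1.3]{PS}; in the statement, one factor $\{m\}_k$ is printed as $\{n\}_k$.) For $p=7$, $k=2$, $n=3$ and $m=113$ it equals $7$, while \eqref{closed} gives $161$. By the next theorem, $161$ is attained.
\end{remark}

\begin{theorem}\label{T4}
Let $F$ be algebraically closed, and let $M$ be the least value of $|V|$ for given $k,m_1,\ldots,m_n$.

{\rm(i)} For equal sizes, $M$ is equal to the lower bound in Theorem \ref{T3}, except possibly when $p$ is odd, $k<a\ls p$, and one of the following holds:
$$kp\mid b+1;\qquad k=1\text{ and }0<\{-a\}_p\{-b\}_p<p-1;\qquad k=1\text{ and {\rm(E1)}}.$$
In these cases $M$ exceeds the lower bound by at most $(a-1)/k$.

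{\rm(ii)} For arbitrary sizes, $M=H$ if $n\ls k$, and $M<H+p^j$ if $n\ls kp^j$.

{\rm(iii)} Reduce $m_1,\ldots,m_n$ to their least positive residues modulo $kp$. If the $i$th smallest residue is at least $i$ for every $i$, then $M\ls H$, and so $M=H$ outside the critical case.
\end{theorem}

\begin{remark}
We do not determine $M$ in the remaining cases. Some exceptions in (i) are unavoidable: for $k=1$, $n=2$ and $m=p+1$ with $p\gs5$ we have $H=2p-1$, whereas $M=2p$ by \cite{EK2}.
\end{remark}

In cyclic groups of prime power order, the corresponding problem has a complete answer. By a \emph{$k$-system} in an abelian group $G$ we mean a finite set $X$, subsets $X_i\se X$ with $|X_i|=m_i$, and a map $\omega:X\to G$ that takes no value more than $k$ times. Its set of sums is
$$\Sigma=\{\omega(x_1)+\cdots+\omega(x_n):\ x_i\in X_i\text{ for all }i,\text{ and }x_i\ne x_j\text{ if }i\ne j\}.$$

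\begin{theorem}\label{T5}
{\rm(i)} For any $k$-system in a finite abelian $p$-group, $|\Sigma|$ satisfies the lower bounds of Theorems \ref{T2} and \ref{T3}.

{\rm(ii)} Let $n\ls m\ls kp^e$. Over all $k$-systems in $\Z/p^e\Z$ with $X_1=\cdots=X_n$ of size $m$, the minimum of $|\Sigma|$ is the number $H$ in \eqref{closed}, unless $k=1$ and {\rm(E1)} holds, when it is $H-p+2$.
\end{theorem}

\begin{remark}
For $k=1$, part (ii) extends the theorem of Dias da Silva and Hamidoune to prime power moduli. The extremal sets are progressions of cosets, as in Bajnok's upper bound \cite{B} for general cyclic groups. The new point is the matching lower bound.
\end{remark}

Section 2 contains the algebraic result on which all the lower bounds rest. Theorems \ref{T2} and \ref{T3} are deduced in Section 3, and Theorems \ref{T4} and \ref{T5} in Sections 4 and 5.

\section{An Auxiliary Theorem}

Write $P_d$ for the $d$th power sum and $S_\lambda$ for the Schur function of $\lambda$. Call $\lambda$ \emph{good} if $|\lambda|=kN$ for some integer $N$ and the coefficient of $S_\lambda$ in $P_k^N$ is prime to $p$. For any partition $\mu$, put
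$$h(\mu)=h_k(\mu)=1+\max\{|\lambda|/k:\ \lambda\se\mu,\ \lambda\text{ is good}\}.$$

The \emph{exponent set} of a partition $\lambda$ with at most $n$ parts is $\{\lambda_{n+1-i}+i-1:1\ls i\ls n\}$. For the partition $\mu$ of Section 1,
\begin{equation}\label{exp}
\lambda\se\mu\iff\text{the exponent set can be listed as }e_1,\ldots,e_n\text{ with all }e_i<m_i.
\end{equation}
Let $\Delta=\prod_{1\ls i<j\ls n}(x_j-x_i)$. In $n$ variables, $\Delta S_\lambda$ is the alternating sum of the monomials with this exponent set. Hence, over any field of characteristic $p$,
\begin{equation}\label{ideal}
\Delta P_k^N\in(x_1^{m_1},\ldots,x_n^{m_n})\iff N\gs h(\mu).
\end{equation}

\begin{theorem}\label{aux}
Outside the critical case, $h(\mu)=H(\mu)$. In the critical case, $H(\mu)-p+1\ls h(\mu)\ls H(\mu)$.
\end{theorem}

When $p=2$, $k=1$ and $\mu$ is a rectangle, $h(\mu)-1$ is the height of the first Stiefel--Whitney class of a real Grassmannian, estimated by Hiller \cite{H} and computed by Stong \cite{St}. We shall strip off rim hooks of lengths $kp^j$ for decreasing $j$, as in Macdonald's description \cite{M1} of the characters of symmetric groups of degree prime to $p$. The difficulty is to keep the partitions inside $\mu$.

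We use three standard facts; see \cite[Section 2.7]{JK} and \cite[Chapter I]{M2}.
\begin{itemize}
\item[(F1)] Removing a rim hook of length $d$ lowers one exponent by $d$, and lowers every $c_s$ by $1$. Removing such hooks for as long as possible always ends at the same partition, the \emph{$d$-core}. The number of hooks removed is the \emph{$d$-weight}.
\item[(F2)] If $c_s(\lambda)-c_s(\nu)$ is independent of $s$, then $\lambda$ and $\nu$ have the same $d$-core.
\item[(F3)] $P_dS_\nu$ is a signed sum of those $S_\lambda$ for which $\lambda/\nu$ is a rim hook of length $d$. If $\lambda$ has $d$-core $\nu$ and $d$-weight $t$, then the coefficient of $S_\lambda$ in $P_d^tS_\nu$ is $\pm t!$ divided by the product of the hook lengths of the $d$-quotient of $\lambda$. In particular it divides $t!$.
\end{itemize}
For empty $\nu$, the coefficient in (F3) is the one computed in \cite[Theorem 2.1]{PS}.

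Let $\delta_s(\lambda)$ be the number of addable boxes of $\lambda$ with content congruent to $s$ modulo $d$, minus the number of such removable boxes. Building up $\lambda$ one box at a time, we see that
\begin{equation}\label{delta}
\delta_s(\lambda)=[\![d\mid s]\!]+c_{s-1}(\lambda)+c_{s+1}(\lambda)-2c_s(\lambda),
\end{equation}
where $[\![d\mid s]\!]$ is $1$ if $d\mid s$ and $0$ otherwise. When ordered by content, the addable and removable boxes alternate.

The proof of Theorem \ref{aux} needs three lemmas, in which $\mu$ is an arbitrary partition.

\begin{lemma}\label{cores}
Let $t=N_d(\mu)$. Every $\lambda\se\mu$ has $d$-weight at most $t$. The $d$-cores of those $\lambda\se\mu$ with $d$-weight $t$ are exactly the partitions $\nu\se R_d(\mu)$.
\end{lemma}

\begin{proof}
If $\lambda\se\mu$ has core $\nu$ and weight $w$, then $c_s(\nu)+w\ls c_s(\mu)$ for all $s$. So $w\ls t$, and $w=t$ implies $\nu\se R_d(\mu)$.

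Conversely, let $\nu\se R_d(\mu)$, and take $s_0\in[0,d-1]$ with $c_{s_0}(\mu)=t$. Then $c_{s_0}(\nu)=0$. Thus $\nu$ is a $d$-core, and its addable and removable boxes have contents in $[s_0-d,s_0]$. Choose a minimal $\lambda\se\mu$ such that
$$u_s:=c_s(\lambda)-c_s(\nu)-t\gs0\quad\text{for all }s;$$
this is possible since $\mu$ itself qualifies. Then $u_{s_0-d}=u_{s_0}=0$. Suppose that some $u_s$ is positive. There are $s_0-d<s_1\ls s_2<s_0$ with $u_s>0$ on $[s_1,s_2]$ and $u_{s_1-1}=u_{s_2+1}=0$. By \eqref{delta} and the alternation for $\nu$,
$$\sum_{s=s_1}^{s_2}\delta_s(\lambda)=\sum_{s=s_1}^{s_2}\delta_s(\nu)-u_{s_1}-u_{s_2}\ls1-2<0.$$
So $\lambda$ has a removable box with content congruent to some $s\in[s_1,s_2]$, contrary to minimality. Hence every $u_s$ is zero. By (F2), $\lambda$ has core $\nu$ and weight $t$.
\end{proof}

\begin{remark}\label{cmp}
In Theorem 1.1 the numbers $kq_i+i-1<m_i$ are distinct. They form the exponent set of a partition inside $\mu$ with empty $k$-core and $k$-weight $\sum q_i$. Thus $N_k(\mu)\gs\sum q_i$.
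\end{remark}

\begin{lemma}\label{rec}
Let $q=p^j$ with $j\gs0$, let $d=kq$, and suppose that $t=N_d(\mu)<p$. Then
$$h(\mu)=tq+h(R_d(\mu))\quad\text{and}\quad h(R_d(\mu))\ls q.$$
\end{lemma}

\begin{proof}
We use the congruence $P_k^{tq+N}\equiv P_d^tP_k^N\pmod p$. Let $\nu\se R_d(\mu)$ be good, with $|\nu|=kN$. Lemma \ref{cores} gives $\lambda\se\mu$ with core $\nu$ and weight $t$. Only the term $S_\nu$ of $P_k^N$ contributes to the coefficient of $S_\lambda$ in $P_d^tP_k^N$. So $\lambda$ is good by (F3).

Conversely, a good $\lambda\se\mu$ of size $k(tq+N)$ with $N\gs0$ arises from a good $\nu$ of size $kN$ by adding $t$ rim hooks of length $d$. By Lemma \ref{cores}, $\nu$ is the core of $\lambda$ and lies in $R_d(\mu)$. This proves the equality.

In the same way, a good partition of size at least $kq$ has a rim hook of length $d$, so it does not lie in $R_d(\mu)$. This proves the inequality.
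\end{proof}

\begin{lemma}\label{sat}
Let $q=p^j$ with $j\gs0$, let $d=kq$, and suppose that $t=N_d(\mu)\gs p$. Then $h(\mu)\gs pq$, unless all of the following hold: $k=1$, $j\gs1$, $t=p$, and every $\lambda\se\mu$ with empty $d$-core and $d$-weight $p$ has all its row and column lengths divisible by $p$. In that case $\mu$ contains a $p\times p$ square and $h(\mu)\gs pq-p+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{cores} and (F1), for each $w\ls t$ there is some $\lambda\se\mu$ with empty core and weight $w$, that is, with $c_s(\lambda)=w$ for all $s$. If $j=0$, then such a partition with $w=p-1$ is good, and we are done. Let $j\gs1$.

\emph{Case} 1. Some such $\lambda$ with $w\gs p$ has a removable box whose content is not divisible by $kp$.

Let $s\in[1,d-1]$ be the residue of this content. There is an integer $y$ prime to $p$ with $|ky-s|<k$, and necessarily $0<y<q$. Choose an interval $I=[z,z+k-1]$ containing $s$ and $ky$. Then $I\se[1,d-1]$.

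Remove the given box. Suppose that we have removed one box for each residue in a nonempty proper subinterval of $I$, and that $s'\in I$ is adjacent to this subinterval. Then $\delta_{s'}<0$ by \eqref{delta}, so we can also remove a box of residue $s'$. In the end we reach $\lambda'\se\lambda$, having removed exactly one box for each residue in $I$.

Let $\eta$ be the hook with contents $z+k-d,\ldots,z-1$. It has size $k(q-1)$, and its first row has length $z$. By (F2), $\lambda'$ has core $\eta$ and weight $w-1$. After removing $w-p$ rim hooks, we may assume that the weight is $p-1$.

The hook characters of a symmetric group are the exterior powers of its standard character, and transposing a partition changes character values only by signs. So the coefficient of $S_\eta$ in $P_k^{q-1}$ is, up to sign, the coefficient of $x^{z-1}$ in $(1-x^k)^{q-1}/(1-x)$. This is
$$\pm\binom{q-2}{y-1}\equiv\pm y\not\equiv0\pmod p.$$
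Hence $\eta$ is good. As in the proof of Lemma \ref{rec}, $\lambda'$ is good too. Its size is $k(pq-1)$, so $h(\mu)\gs pq$.

\emph{Case} 2. For every such $\lambda$ with $w\gs p$, all removable boxes have content divisible by $kp$.

Since $\delta_s(\lambda)=0$ for $d\nmid s$, the same is true of the addable boxes. The differences between the contents of consecutive addable and removable boxes are the lengths of the edges of the rim. So all row and column lengths are multiples of $kp$, and $\lambda$ splits into $kp\times kp$ squares. Each square has either $kp$ boxes with content divisible by $d$, or none. Therefore $kp$ divides $c_0(\lambda)=w$. As this holds for all $w\in[p,t]$, we get $k=1$ and $t=p$, and we are in the exceptional situation of the lemma.

Finally, what we have proved applies without exception to the pair $(p,q/p)$ in place of $(k,q)$. It gives $h_p(\mu)\gs q$. Since $P_1^p\equiv P_p\pmod p$, we obtain $h_1(\mu)\gs p(q-1)+1$.
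\end{proof}

\begin{proof}[Proof of Theorem \ref{aux}]
Note that $B_j-B_{j+1}=(t_j+1-p)p^j$. If all $t_j<p$, then $H=B_0$, and repeated use of Lemma \ref{rec} gives $h(\mu)=B_0$.

Otherwise $H=B_{l+1}$, because $B_j>\sum_{i\gs l}t_ip^i\gs B_{l+1}$ for $j\ls l$. Applying Lemma \ref{rec} for $j=J,\ldots,l+1$, we get
\begin{equation}\label{defect}
H(\mu)-h(\mu)=p^{l+1}-h(\mu^{(l)})\gs0.
\end{equation}
Now apply Lemma \ref{sat} to $\mu^{(l)}$ with $q=p^l$.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
The polynomial $\Delta\prod_{v\in V}(f-v)$ vanishes on $A_1\times\cdots\times A_n$, and its leading form is $\Delta P_k^{|V|}$. By the Combinatorial Nullstellensatz \cite{A}, every monomial of top degree in a polynomial vanishing on this grid is divisible by some $x_i^{m_i}$. So $|V|\gs h(\mu)$ by \eqref{ideal}, and Theorem \ref{aux} applies.
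\end{proof}

Let $a\times b$ denote the rectangle with $a$ rows and $b$ columns. Transposition commutes with $R_d$ and preserves $N_d$, $H$ and $h$, so the order of the two sides will not matter.

\begin{lemma}\label{rect}
Put $\alpha=\{a\}_d$ and $\beta=\{b\}_d$. Let $\rho=\alpha\times\beta$ if $\alpha+\beta\ls d$, and $\rho=(d-\beta)\times(d-\alpha)$ otherwise. Then $R_d(a\times b)=\rho$, and
$$c_s(a\times b)=N_d(a\times b)+c_s(\rho)\quad\text{for all }s.$$
\end{lemma}

\begin{proof}
Modulo $1+x+\cdots+x^{d-1}$, the generating function of the contents satisfies
$$\sum_{u=0}^{a-1}x^{-u}\sum_{v=0}^{b-1}x^v\equiv\sum_{u=0}^{\alpha-1}x^{-u}\sum_{v=0}^{\beta-1}x^v\equiv\sum_{u=1}^{d-\alpha}x^{u}\sum_{v=1}^{d-\beta}x^{-v}.$$
So $c_s(a\times b)-c_s(\rho)$ is independent of $s$. As $\rho$ has fewer than $d$ distinct contents, $N_d(\rho)=0$. Both assertions follow.
\end{proof}

Counting boxes shows that $N_d(a\times b)$ is the number $N_d$ in \eqref{closed}. In particular, if $1\ls a\ls d$ and $a+b=d\tau+r$ with $1\ls r\ls d$, then
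\begin{equation}\label{Nd}
N_d(a\times b)=a(\tau-1)+\min\{a,r\}.
\end{equation}
Call the passage from a rectangle $\mu^{(j)}$ to $\mu^{(j-1)}$ a \emph{step} if $j\gs1$ and $0<t_j<p$. Put $d=kp^j$, and let $a'\ls b'$ be the sides of $\mu^{(j)}$. Then $a'<d$, since $N_d(d\times d)=d\gs p$. Writing $a'+b'=d\tau+r$ as above, we have $\tau\gs1$, and there are two types of step.
\begin{itemize}
\item[(I)] $r\gs a'$. Here $t_j=a'\tau$, so $a'<p$. The new sides are $a'$ and $r-a'$.
\item[(II)] $r<a'$. Here $t_j=a'(\tau-1)+r$, so $r<p$. The new sides are $a'-r$ and $d-a'$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T3}]
Now $\mu=n\times(m-n)$, and every $\mu^{(j)}$ is a rectangle. For a rectangle $\lambda$ and a divisor $d'$ of $d$, Lemma \ref{rect} gives
$$N_{d'}(\lambda)=\frac d{d'}N_d(\lambda)+N_{d'}(R_d(\lambda)).$$
Hence $p^jN_{kp^j}(\mu)=\sum_{i\gs j}t_ip^i$, which proves \eqref{closed}.

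Suppose that $h(\mu)<H$. By Theorem \ref{aux} we are in the critical case, and it remains to show that one of (E1)--(E3) holds. Put $q=p^l$, and let $a'\ls b'$ be the sides of $\mu^{(l)}$. Then $a'\gs p$, $N_q(a'\times b')=p$, and $h(a'\times b')<pq$ by \eqref{defect}. We have $a'\ls q$, since otherwise $N_q(a'\times b')\gs N_q(a'\times q)=a'>p$. So \eqref{Nd} gives $a'+b'=q+r$ with $r\ls q$ and $\min\{a',r\}=p$.

First suppose that $a'>p$, so that $a'+b'=q+p$. Consider the partition with $p$ rows of length $b'$ and $a'-p$ rows of length $p$. Its exponent set is $[p,a'-1]\cup[q,q+p-1]$, so it has empty $q$-core and weight $p$. By Lemma \ref{sat}, $a'$ and $b'$ are multiples of $p$. By Lemma \ref{rect}, the smaller rectangle $a'\times(b'-1)$ has $N_q=p-1$, and $R_q$ maps it to
$$\rho=(a'-p+1)\times(b'-p).$$
The sides of $\rho$ add up to $q-p+1\gs2q/p-1$. Both exceed $p$, unless $a'=b'=2p$, in which case $p=3$, $q=9$ and $\rho=4\times3$. In all cases $\rho$ contains a rectangle with sides $p+1$ and $q/p$, so $N_{q/p}(\rho)>p$. Lemmas \ref{rec} and \ref{sat} now give $h(a'\times b')\gs(p-1)q+q$, a contradiction.

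Thus $a'=p$ and $q\ls b'\ls2q-p$. Suppose that $p$ is odd and $b'>q$; then $q\gs p^2$. The partition $\nu=(q-p-1,2,1^{p-2})$ has size $q-1$, so it is a $q$-core. By the hook length formula, the coefficient of $S_\nu$ in $P_1^{q-1}$ is
$$\frac{(p-1)(q-p-2)}{q-2}\binom{q-1}p,$$
which is prime to $p$. The exponent set of $\nu$ is $\{1,\ldots,p-2,p,q-2\}$. Adding $q$ to each exponent other than $q-2$ gives a partition inside $p\times(q+1)$ with core $\nu$ and weight $p-1$. It is good and has size $pq-1$, again a contradiction.

So either $(a',b')=(p,q)$, or $p=a'=2$ and $q\ls b'\ls2q-2$. If $\mu^{(l)}=\mu$, this is (E1) or (E2). Otherwise $\mu^{(l)}$ is the result of a step, which is of type (II) because $a'\gs p$. Then $a'+b'=d-r$, where $d$ is a power of $p$ and $0<r<p$. This forces $p=2$ and $r=\tau=1$, and the rectangle before the step has sides $3\ls d-2$. That rectangle cannot itself be the result of a step: type (I) would leave a side smaller than $2$, and after type (II) the sides would add up to a number of the form $2^i-1$, whereas they add up to $d+1$. So it is $\mu$, and (E3) holds.
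\end{proof}

\section{Proof of Theorem \ref{T4}}

It suffices to construct $k$-systems in finite vector spaces $G$ over $\F_p$. Indeed, embed $G$ in $F$, and take a monic $\phi\in F[x]$ of degree $k$ with $\phi'\ne0$. Choose $c\in F$ so that $c+G$ contains no critical value of $\phi$. Then $X$ can be embedded in $F$ in such a way that $\phi(x)=c+\omega(x)$. With $A_i=X_i$ and $f=\phi(x_1)+\cdots+\phi(x_n)$ we get $|V|=|\Sigma|$.

Note also that if $K$ is a subgroup of order $q$ of an abelian group $G$, then any $kq$-system in $G/K$ lifts to a $k$-system in $G$ with at most $q$ times as many sums.

\begin{lemma}\label{prog}
For each $d$ there is an integer $z$ such that $\sum_{i=1}^n\lfloor(e_i+z)/d\rfloor$ takes at most $N_d(\mu)+1$ values, as $e_1,\ldots,e_n$ range over distinct integers with $0\ls e_i<m_i$.

Consequently, if a finite abelian group $G$ with $k|G|\gs m_n$ has a subgroup of order $q$ with cyclic quotient, then there is a $k$-system in $G$ with $X_i=[0,m_i-1]$ and $|\Sigma|\ls q(N_{kq}(\mu)+1)$.
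\end{lemma}

\begin{proof}
By \eqref{exp}, the $e_i$ form the exponent set of some $\lambda\se\mu$. Adding a box of content $s$ moves an exponent from $s+n-1$ to $s+n$. So the sum equals $c_{-n-z}(\lambda)$ plus a constant. Choose $z$ with $c_{-n-z}(\mu)=N_d(\mu)$.

For the second assertion take $d=kq$. Reducing $\lfloor(e+z)/d\rfloor$ modulo $|G|/q$ defines a $kq$-system in the quotient, which we lift to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) We use systems with $X_1=\cdots=X_n=X$. By taking complements, the $a$-subsets and the $b$-subsets of $X$ have equally many sums.

For a rectangle with sides $a'\ls b'$ and $a'+b'\ls kp^{j+1}$, we construct a system in $G=\F_p^{j+1}$ by recursion on $j$. Put $q=p^j$ and $d=kq$. If $a'=0$ or $N_d\gs p$, then every system in $G$ has $|\Sigma|\ls H$. If $j=0$, then Lemma \ref{prog} gives $|\Sigma|\ls\min\{p,N_k+1\}=H$. In the remaining cases, if $N_d=0$ then $a'+b'\ls d$ and we pass to $j-1$. Otherwise a step occurs, leading to a rectangle $\rho$, and $H=qN_d+H(\rho)$.

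If the step is of type (I), place the system already constructed for $\rho$ in $\F_p^j\times\{0\}$, and add $k$ elements over each point of $\F_p^j\times\{1,\ldots,\tau\}$. The last coordinate of a sum of $a'$ elements lies in $[0,a'\tau]$, where $a'\tau=N_d<p$. It is $0$ only if all the elements belong to the smaller system. So the number of sums grows by at most $qN_d$.

If the step is of type (II), we stop the recursion and use Lemma \ref{prog}, which gives at most $qN_d+q$ sums.

It follows that $M\ls H$ if the recursion meets no step of type (II). Otherwise $M\ls H+\gamma$, where, in the notation of the first such step,
$$\gamma=q-H(u\times v),\qquad u=a'-r,\quad v=d-a',\quad 0<r<\min\{a',p\}.$$
Put $w=u+v=d-r$. The rectangle $u\times v$ has $w-1$ consecutive contents, so $N_{d'}(u\times v)+1\gs w/d'$ for all $d'$. By \eqref{closed} we get $H(u\times v)\gs w/k$, that is, $\gamma\ls r/k$.

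We claim that $\gamma=0$ if $u\gs2$ and $d>p$. In this case $v\gs2$: if $\tau=1$ then $v=b'-r\gs u$, and if $\tau\gs2$ then $a'\ls p-2$. So the contents of $u\times v$, counted with multiplicity, include two runs of $w-2$ consecutive integers, one shifted from the other by $1$. Let $d'=kp^i$ with $i<j$, and put $L=d/d'\gs p$. If $d'\gs2$, then
$$N_{d'}(u\times v)\gs\Big\lfloor\frac{w-2}{d'}\Big\rfloor+\Big\lfloor\frac{w-1}{d'}\Big\rfloor\gs2L-\Big\lceil\frac{p+1}2\Big\rceil-\Big\lceil\frac p2\Big\rceil\gs L-1.$$
If $d'=1$, then $L=d\gs p^2$ and $d>w\gs4$, so $d>2p$ and $N_1(u\times v)\gs2(w-2)\gs L-1$. Hence $H(u\times v)=q$, as claimed.

All earlier steps are of type (I), and if there is one then $a<p$. Each of them reduces the longer side modulo a multiple of $kp$. So $a'\ls a$, and $a',b'$ are congruent to $a,b$ modulo $kp$ in some order. If $a'<a$, then $a'+b'<2p$, which forces $d=p$. In particular $\gamma\ls(a-1)/k$, so $\gamma>0$ implies $a>k$.

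Suppose that $\gamma>0$. If $d>p$, then $u=1$ by the claim, whence $a=a'=r+1\ls p$ and $b\equiv b'\equiv-1\pmod{kp}$. If $d=p$, then $k=1$, $a<p$ and $H(u\times v)=\min\{p,uv+1\}$, whence $0<\{-a\}_p\{-b\}_p=uv<p-1$. In case (E1) with $k=1$ there is no step, so $M\ls H$, and the lower bound is $H-(a-1)$. This proves (i) for odd $p$.

For $p=2$ only the cases $k=1$ with $a=2$ or (E3) remain. If $a=2$ and $2^j<m\ls2^{j+1}$, the lower bound is $2^{j+1}-1$. It is attained in $\F_2^{j+1}$, where $0$ is not a sum of two distinct elements. In case (E3) the lower bound is again $2^{j+1}-1$. Take a hyperplane of $\F_2^{j+1}$ and one further point; that point is not a sum of three distinct elements of this set.

\smallskip
For (ii) and (iii) we use one construction, with $d=k$ and $d=kp$ respectively. Write $m_i=dT_i+r_i$ with $1\ls r_i\ls d$. Let $\langle u\rangle$ be the vector of base $p$ digits of $u$, in a sufficiently large space $G$ over $\F_p$. Put $X=G\times[0,d-1]$ and
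$$X_i=\{(\langle u\rangle-\langle T_i\rangle,s):\ u\gs0,\ 0\ls s<d,\ du+s<m_i\}.$$
Consider distinct $x_i\in X_i$, given by pairs $(u_i,s_i)$. The $s_i$ with $u_i=T_i$ are distinct and satisfy $s_i<r_i$. By lowering digits we find $u_i'\ls u_i$ that add up without carries to a number $N$ with $\langle N\rangle=\sum\langle u_i\rangle$. The sum of the first coordinates of the $x_i$ is determined by $N$.

(ii) Let $n\ls k$, and let $\omega$ be the first coordinate. There is a permutation $\sigma_1,\ldots,\sigma_n$ of $0,\ldots,n-1$ with $\sigma_i\ls s_i$ whenever $u_i=T_i$. Then $ku_i'+\sigma_i<m_i$ for all $i$. The coefficient of $\prod x_i^{ku_i'+\sigma_i}$ in $\Delta P_k^N$ is $\pm N!/\prod u_i'!$, which is prime to $p$. So $N<h(\mu)$ by \eqref{ideal}, and $|\Sigma|\ls h(\mu)$. The critical case cannot occur here, so $M=H$.

If $n\ls kq$ with $q=p^j$, apply this construction with $kq$ in place of $k$, and lift. Since $P_k^q\equiv P_{kq}\pmod p$, we obtain $M\ls qh_{kq}(\mu)\ls h_k(\mu)+q-1<H+q$.

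(iii) Suppose first that $m_i=D\tau_i+m_i'$ with $1\ls m_i'\ls D$, and that there exist distinct integers $e_i'\in[0,m_i'-1]$. A partition with exponents $e_i<m_i$ has $D$-weight at most $\sum\lfloor e_i/D\rfloor\ls\sum\tau_i$. The weight equals $\sum\tau_i$ exactly when $e_i=D\tau_i+e_i'$ with distinct $e_i'\in[0,m_i'-1]$, and then the $e_i'$ are the exponents of the core. By Lemma \ref{cores}, $N_D(\mu)=\sum\tau_i$, and $R_D(\mu)$ is the partition belonging to the sizes $m_i'$.

By the hypothesis on the $r_i$, this applies successively for $D=kp^J,\ldots,kp$. Thus $\mu^{(0)}$ belongs to the sizes $r_i$, and
$$B_0=p\sum_iT_i+t_0+1,\qquad B_j=p^j\Big(1+\sum_i\lfloor T_i/p^{j-1}\rfloor\Big)\quad(j\gs1).$$
Take $z$ from Lemma \ref{prog} for $\mu^{(0)}$ and the modulus $k$, and define $\omega(y,s)=(y,\lfloor(s+z)/k\rfloor)\in G\times\F_p$. This is a $k$-system. As there are no carries, $\lfloor N/p^{j-1}\rfloor\ls\sum\lfloor T_i/p^{j-1}\rfloor$. So $N$ takes at most $B_j/p$ values, and $|\Sigma|\ls B_j$ for $j\gs1$. Moreover $N\ls\sum T_i$, with equality only if $u_i=T_i$ for all $i$. In that case the second coordinate of the sum takes at most $t_0+1$ values. Hence also $|\Sigma|\ls B_0$, and $M\ls H$.
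\end{proof}

\section{Proof of Theorem \ref{T5}}

K\'arolyi \cite{K} treated the Erd\H os--Heilbronn problem in cyclic $p$-groups by reducing roots of unity modulo a prime above $p$. We follow this idea, using a formal group to cover all abelian $p$-groups.

\begin{lemma}\label{local}
Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_p$, with maximal ideal $\mathfrak m$. Let $A_i\se\mathfrak m$ with $|A_i|=m_i$, and let $f\in\mathcal O[[x_1,\ldots,x_n]]$ with $f(0)\in\mathfrak m$. Define $V$ as before, and let $\bar f$ be the reduction of $f$ modulo $\mathfrak m$. Then $\Delta\bar f^{\,|V|}\in(x_1^{m_1},\ldots,x_n^{m_n})$.
\end{lemma}

\begin{proof}
Apply Weierstrass division to $\Delta\prod_{v\in V}(f-v)$, dividing in turn by the polynomials $\prod_{y\in A_i}(x_i-y)$. The remainder is a polynomial of degree less than $m_i$ in each $x_i$. It vanishes on $A_1\times\cdots\times A_n$, so it is zero. Now reduce modulo $\mathfrak m$, noting that $V\se\mathfrak m$.
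\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
(i) By Lubin and Tate \cite{LT}, there is a one-dimensional commutative formal group law $\oplus$ over the integers of the unramified extension of $\Q_p$ of degree $r$ whose $p^e$-torsion points form a group isomorphic to $(\Z/p^e\Z)^r$. So we may regard $G$ as a subgroup of $(\mathfrak m,\oplus)$ for a suitable $\mathcal O$.

Choose $\pi\in\mathfrak m\setminus G$. After enlarging $\mathcal O$, each equation $x^k+\pi=y$ with $y\in G$ has $k$ distinct roots in $\mathfrak m$. Hence we can embed $X$ in $\mathfrak m$ so that $\omega(x)=x^k+\pi$. Apply Lemma \ref{local} to
$$f=(x_1^k+\pi)\oplus\cdots\oplus(x_n^k+\pi).$$
The lowest homogeneous part of $\bar f$ is $P_k$, so $\Delta P_k^{|\Sigma|}\in(x_1^{m_1},\ldots,x_n^{m_n})$. Thus $|\Sigma|\gs h(\mu)$. The bounds in Theorems \ref{T2} and \ref{T3} were proved for $h(\mu)$, so (i) follows.

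(ii) Every subgroup of $\Z/p^e\Z$ has cyclic quotient. Since $N_{kp^e}=0$, the minimum in \eqref{closed} is attained for some $j\ls e$. So Lemma \ref{prog} gives a system with $|\Sigma|\ls H$. By (i), only the cases (E1)--(E3) with $k=1$ remain. Taking complements, we may assume that $n=a$.

Embed the group as $\{\zeta-1:\zeta^{p^e}=1\}$, so that the sum of $n$ elements is given by
$$U=(1+x_1)\cdots(1+x_n)-1.$$
By Lemma \ref{local}, we have $|\Sigma|>N$ whenever $\Delta U^N$, taken modulo $p$, has a monomial with all exponents less than $m$.

In case (E1), put $q=p^j$. Then $n=p$, $m=p+q$ and $H=pq$. Modulo $p$, the polynomial $U^{pq-p}$ has terms only in degrees divisible by $p$, and its lowest part is $P_1^{pq-p}$. So the part of degree $pq$ in $U^{pq-p+1}$ is $x_1\cdots x_pP_1^{pq-p}$. By Lemma \ref{rect} and (F2), the rectangle $p\times(q-1)$ has $q$-weight $p-1$, and its $q$-core is a row of length $q-p$. A row is good, hence so is the rectangle. Therefore
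\begin{equation}\label{mono}
x_1^qx_2^{q+1}\cdots x_p^{q+p-1}\ \text{ occurs in }\ \Delta U^{pq-p+1}\ \text{ modulo }p,
\end{equation}
and $|\Sigma|\gs pq-p+2$.

To attain this bound, take the set $\{0,1,\ldots,q/p\}+K$, where $K$ is the subgroup of order $p$. The indices of the cosets of $p$ distinct elements add up to an integer in $[0,q]$, and each of the totals $0$ and $q$ comes from a single subset. So there are at most $p(q-1)+2$ sums.

In case (E2) we have $q\ls b\ls2q-2$ for a power $q\gs2$ of $2$, and $H=2q$. Case (E1), applied to a subset of size $q+2$, gives $|\Sigma|\gs2q$.

In case (E3), put $q=2^{j-1}\gs4$. Then $n=3$, $m=2q+1$ and $H=4q$. Consider the coefficient of $x_1^{q+1}x_2^{q+2}x_3^{2q}$ in $\Delta U^{2q-1}U^{2q}$ modulo $2$. As $q+2<2q$, only the term $x_3^{2q}$ of $U^{2q}$ can contribute. So we need the coefficient of $x_1^{q+1}x_2^{q+2}$ in
$$\Delta U^{2q-1}\big|_{x_3=0}=x_1x_2(x_2-x_1)(x_1+x_2+x_1x_2)^{2q-1}.$$
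It is nonzero by \eqref{mono} with $p=2$. Hence $|\Sigma|\gs4q$.
\end{proof}

\end{document}
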